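# A short proof of existence, uniqueness and partial regularity for the J-equation at the minimal slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junbang Liu proved that the $J$-equation at the birational minimal slope has a unique Kähler current solution, and that this current is smooth outside a proper analytic set. We give a much shorter proof. Yau's theorem and a minimax argument show that a subsolution which is strict on a set of positive measure can be replaced by a uniformly strict one. This one fact gives both uniqueness and the barrier needed for regularity. The solution is the limit of a continuity path that starts at the Aubin–Yau equation.

## 1. Introduction

Let $X$ be a connected compact Kähler manifold of dimension $n$. Let $\alpha,\beta$ be Kähler classes, with Kähler forms $\kappa\in\alpha$ and $\omega\in\beta$, and put $c=n\alpha^{n-1}\beta/\alpha^n$. The *minimal slope* of Datar–Mete–Song [DMS] is

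$$\zeta=\inf c_L,\qquad c_L=n\,\frac{L^{n-1}\pi^*\beta}{L^n},\qquad L=\pi^*\alpha-[D].$$

The infimum is over modifications $\pi:Y\to X$ from compact complex manifolds and effective real divisors $D$ such that $L$ is big and nef. Brackets $\langle\cdot\rangle$ denote non-pluripolar products.

**Theorem** (Liu [Liu, Theorem 1.1]). *We have $0<\zeta\le c$, and there is a unique Kähler current $T\in\alpha$ with*

$$n\,\omega\wedge\langle T^{n-1}\rangle=\zeta\,\langle T^n\rangle. \tag{1}$$

*Moreover $T\ge\omega/\zeta$, and there is a proper closed analytic set $Z\subset X$ such that, on $X\setminus Z$, $T$ is a smooth Kähler form with $\operatorname{tr}_T\omega=\zeta$.*

### Previous work

Existence and uniqueness were conjectured in [DMS] and proved there for surfaces. Fu [Fu] showed that $\zeta=c$ exactly when $(\alpha,\beta)$ is $J$-semistable. In that case Murakami [Mu] constructed the weak solution, and Fang–Ma [FM] proved that it is smooth off the null locus. Fu–Li–Zhang–Zhang [FLZZ] treat more general semistable equations. To my knowledge, Liu's is the only proof of the full theorem.

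### What is new

The theorem is Liu's. The contribution here is the proof, which has two new ingredients.

* **Strictness spreads** (Proposition 4). The analytic input is Yau's theorem alone.
* **An unobstructed continuity path** (§6). The equation $h^n=e^{\varphi+s\operatorname{tr}_h\omega}\omega^n$, with $h=\kappa+dd^c\varphi$, has a smooth solution for every $s\ge0$. As $s\to\infty$, the solutions converge to $T$ weakly on $X$ and smoothly off $Z$.

They replace the following parts of Liu's argument.

| Step | In [Liu] | Here |
|---|---|---|
| Subsolution at level $\zeta$ | Lamari-type duality with Gauduchon metrics | Proposition 4(a) |
| Equality in the trace bound | Song's numerical criterion [So] on modifications, an orthogonality estimate, balanced metrics | Proposition 4(b) |
| Strict subsolution | Chen's twisted equation and diagonal mass concentration [Ch, DP], made uniform over modifications | Proposition 4(b) again |
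| Regularity | Long-time analysis of the $J$-flow, viscosity comparison, an ABP estimate | The continuity path |
| Equation (1) | Local Dirichlet problems and Perron replacement | Immediate from regularity |

I keep four ideas from [Liu]:

* imposing trace bounds almost everywhere;
* the observation that Demailly's Bergman approximation preserves such bounds (§4);
* the use of a smoothed maximum for uniqueness (Proposition 7);
* the density comparison in Lemma 8.

Everything needed from them is proved below. No result about the $J$-equation is quoted. Liu's further theorems, on the $J$-flow and the null locus, are not treated here.

### Classical results used

Write $dd^c=\sqrt{-1}\,\partial\bar\partial$. We use the basic theory of plurisubharmonic (psh) functions, of Bedford–Taylor products [BT], and of non-pluripolar products [BEGZ, §1], together with the following results.

**(Y)** [Y, Au] A Kähler class $L$ contains a Kähler form whose top power is any prescribed smooth positive volume form of mass $L^n$. The equation $(\kappa+dd^c\varphi)^n=e^\varphi\omega^n$ has a smooth solution with $\kappa+dd^c\varphi>0$.

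**(H)** [Hi, BM] Every modification of $X$ is dominated by a finite composition $\pi$ of blow-ups with smooth centres. Every nonzero coherent ideal becomes invertible after such a composition. For such a $\pi$, the class $\pi^*\alpha-[D']$ is Kähler for some effective real divisor $D'$.

**(L²)** [Hö], [D2, §5] Let $\gamma$ be a $\bar\partial$-closed $(0,1)$-form on a ball in $\mathbb C^n$, and let $v$ be smooth and strictly psh. Then $\bar\partial\xi=\gamma$ has a solution with $\int|\xi|^2e^{-v}\le\int|\gamma|^2_{dd^cv}e^{-v}$, provided the right side is finite. If $v$ is only psh, with $dd^cv\ge\varepsilon\,dd^c|z|^2$, the same holds with right side $\varepsilon^{-1}\int|\gamma|^2e^{-v}$.

**(N)** [D2, Proposition 5.7], [DPS, proof of Theorem 2.2.1] Let $v\not\equiv-\infty$ be psh on a ball. The germs $f$ with $|f|^2e^{-v}$ locally integrable form a nonzero coherent ideal $\mathcal I(v)$. Let $(\sigma_l)$ be an orthonormal basis of the holomorphic functions in $L^2(e^{-v})$. The Bergman function $\sum|\sigma_l|^2$ is smooth, and it is locally comparable to $\sum|f_l|^2$ for finitely many local generators $f_l$ of $\mathcal I(v)$.

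**(D)** [D1] On a compact Kähler manifold, the class of a closed positive $(1,1)$-current with locally bounded potentials is nef.

**(M)** [Di], [BEGZ, Proposition 1.11] If $v$ is bounded and psh, $\theta$ is a constant Kähler form, and $(dd^cv)^n\ge f\theta^n$ with $f\ge0$, then $dd^cv\wedge\theta^{n-1}\ge f^{1/n}\theta^n$.

**(EK)** [TWWY, Theorem 1.2] Consider an equation $\Phi(x,\kappa+dd^cu)=f$. Suppose $\kappa+dd^cu$ takes values in a compact convex set of Hermitian matrices, near which $\Phi$ is smooth, concave in the matrix variable and uniformly elliptic. Then a bound for $u$ and a Hölder bound for $f$ give an interior $C^{2,\gamma}$ bound for $u$, for some $\gamma>0$.

Clearly $0\le\zeta\le c$. If $n=1$, then $\zeta=c$ and (1) says $\langle T\rangle=\omega/c$. Since $T\ge\langle T\rangle$ and the masses agree, the unique solution is $T=\omega/c$. From now on $n\ge2$.

## 2. A minimax lemma

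Let $A\ge0$ be a $(1,1)$-form at a point, with eigenvalues $\lambda_1\le\dots\le\lambda_n$ relative to $\omega$. Set

$$F(A)=\sum_{j\le n}\lambda_j^{-1}=\operatorname{tr}_A\omega,\qquad P(A)=\sum_{j\le n-1}\lambda_j^{-1}.$$

These are continuous functions with values in $(0,\infty]$. The letter $G$ denotes either of them, and $q\in\{n,n-1\}$ is its number of terms. For $A>0$, Ky Fan's formula for sums of eigenvalues and the Cauchy–Schwarz inequality give

$$G(A)=\max_{\omega\text{-unitary frames}}\ \sum_{j\le q}(A^{-1})_{j\bar j},\qquad (A^{-1})_{j\bar j}\ge 1/A_{j\bar j}. \tag{2}$$

Thus $G$ is convex, non-increasing and homogeneous of degree $-1$. Also, $G(A)\le a$ implies $A\ge\omega/a$.

Let $\mathcal T$ be the set of closed positive currents in $\alpha$. It is convex, and it is compact and metrizable in the weak topology. For $S\in\mathcal T$, put $G(S)=G(S_{\rm ac})$, where $S_{\rm ac}\le S$ is the absolutely continuous part. Inequalities for $G(S)$ are meant almost everywhere.

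For any $\delta>0$, we can cover $X$ by charts whose Euclidean form $\omega_0=dd^c|z|^2$ satisfies $\omega_0\le\omega\le(1+\delta)\omega_0$. Call these *$\delta$-charts*. In such a chart, define $G^0$ using $\omega_0$ in place of $\omega$, and let $\rho_r$ be a standard radial mollifier. Monotonicity and Jensen's inequality give

$$G^0\le G\le(1+\delta)G^0,\qquad G^0(S*\rho_r)\le G(S)*\rho_r. \tag{3}$$

Recall that the mollifications of a measure converge almost everywhere to the density of its absolutely continuous part.

Let $\mathcal M$ be the set of smooth positive volume forms of mass one. It contains $dV=\omega^n/\beta^n$.

**Lemma 1.** *For $\mu\in\mathcal M$, the convex functional $I_\mu(S)=\int_XG(S)\,\mu$ is lower semicontinuous on $\mathcal T$.*

*Proof.* Suppose $S_j\to S$ and $I_\mu(S_j)\to\ell<\infty$. After passing to a subsequence, $G(S_j)\mu$ converges to a measure of mass $\ell$. Write its absolutely continuous part as $f\mu$.

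In a $\delta$-chart, the functions $G(S_j)$ converge weakly to a measure $\nu$ whose absolutely continuous density is $f$. Applying (3) to $S_j$ and letting $j\to\infty$ gives $G^0(S*\rho_r)\le\nu*\rho_r$. Letting $r\to0$ gives $G(S)\le(1+\delta)f$. Since $\delta$ is arbitrary, $I_\mu(S)\le\int f\mu\le\ell$. ∎

The next lemma is an instance of the minimax principle [Fan].

**Lemma 2.** *If $\inf_{\mathcal T}I_\mu\le a$ for every $\mu\in\mathcal M$, then some $S\in\mathcal T$ satisfies $G(S)\le a$.*

*Proof.* By Lemma 1, the sets $\{I_\mu\le a\}$ are compact and nonempty. A current lying in all of them satisfies $G(S)\le a$. So it suffices to show that the sets for finitely many $\mu_1,\dots,\mu_k$ intersect.

The set

$$\Gamma=\{y\in\mathbb R^k:\ \text{some } S\in\mathcal T \text{ has } I_{\mu_i}(S)\le y_i \text{ for all } i\}$$

is nonempty, closed, convex, and stable under increasing coordinates. Suppose $(a,\dots,a)\notin\Gamma$. Separation gives $\theta_i\ge0$ with $\sum\theta_i=1$ and $\sum\theta_iy_i>a$ on $\Gamma$.

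Put $\mu=\sum\theta_i\mu_i$ and choose $S$ with $I_\mu(S)\le a$. The numbers $y_i=I_{\mu_i}(S)$ are finite, because $\mu_i\le C\mu$. They form a point of $\Gamma$ with $\sum\theta_iy_i\le a$, a contradiction. ∎

## 3. Strictness spreads

Choosing the volume form in Yau's theorem to match a dual test object is an idea of Chiose [Chi] and Popovici [Po], also used in [Liu]. The additional point here is to reserve a small fraction $t$ of the volume for $dV$. This costs $O(t)$. If the test measure nearly misses a fixed set of positive measure, it gains a multiple of $t^{1-1/n}$.

**Lemma 3.** *For $\mu\in\mathcal M$ and $0<t<1/2$, there is $S\in\mathcal T$ such that*

$$(1-2t)\int_XF(S)\,\mu+t\int_XF(S)\,dV\le\zeta+t, \tag{4}$$

$$\int_ES_{\rm ac}^n\le\alpha^n\,(\mu(E)+2t)\quad\text{for every Borel set }E. \tag{5}$$

*Proof.* Choose $\pi:Y\to X$ and $D$ with $c_L<\zeta+t$. Pulling back and using (H), we may assume that some class $\pi^*\alpha-[D']$ with $D'\ge0$ is Kähler. Replacing $D$ by $(1-\varepsilon)D+\varepsilon D'$ for small $\varepsilon>0$, we may assume that $L$ is Kähler. Since $L$ and $\pi^*\alpha$ are nef,

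$$\alpha^n-L^n=[D]\cdot\sum_{j=0}^{n-1}(\pi^*\alpha)^jL^{n-1-j}\ge0.$$

Let $\nu$ be any smooth positive volume form of mass one on $Y$. By (Y), there is a Kähler form $h\in L$ with

$$h^n=L^n\big((1-2t)\pi^*\mu+t\,\pi^*dV+t\,\nu\big).$$

Put $S=\pi_*(h+[D])\in\mathcal T$. Outside proper analytic sets, $\pi$ identifies $S$ with $h$. This gives (5). It also gives

$$\int_XF(S)\,S_{\rm ac}^n=n\int_Y\pi^*\omega\wedge h^{n-1}=c_LL^n.$$

Dividing by $L^n$ and discarding the term with $\nu$ gives (4). ∎

**Proposition 4.**

*(a) Some $S\in\mathcal T$ satisfies $F(S)\le\zeta$. In particular $\zeta>0$.*

*(b) Suppose $S_0\in\mathcal T$ satisfies $G(S_0)\le\zeta$, with strict inequality on a set of positive measure. Then $G(S_1)\le\zeta-\eta$ for some $S_1\in\mathcal T$ and some $\eta>0$.*

*Proof.* (a) Letting $t\to0$ in (4) gives $\inf_S\int F(S)\mu\le\zeta$ for each $\mu$. Apply Lemma 2. Since $F(S)>0$, we get $\zeta>0$.

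(b) Choose $0<\delta<1$ and a Borel set $E$, with $|E|:=\int_EdV>0$, on which $G(S_0)\le\zeta-\delta$. Fix $t\in(0,1/2)$ so small that

$$n|E|\left(\frac{3t\,\alpha^n}{|E|\,\beta^n}\right)^{-1/n}\ge2\zeta+2. \tag{6}$$

Let $\mu\in\mathcal M$. If $\mu(E)\ge t$, then $I_\mu(S_0)\le\zeta-\delta t$.

If $\mu(E)<t$, take $S$ from Lemma 3 and write $S_{\rm ac}^n=f\omega^n$. By (5), $\int_Ef\,dV\le3t\alpha^n/\beta^n$. The arithmetic–geometric mean inequality gives $F(S)\ge nf^{-1/n}$. Jensen's inequality on $E$ and (6) then give

$$\int_XF(S)\,dV\ge2\zeta+2.$$

Substituting in (4), we obtain $(1-2t)\int F(S)\mu\le(1-2t)\zeta-t$. Since $G\le F$, it follows that $I_\mu(S)\le\zeta-t$.

In both cases $\inf I_\mu\le\zeta-\delta t$. Lemma 2 gives the result with $\eta=\delta t$. ∎

## 4. Analytic singularities

The following is Demailly's approximation [D1]. Step 1 is Liu's argument [Liu, §3]. We need neither convergence of the approximation nor a smooth remainder after resolution, and this shortens the proof.

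We use an elementary identity. If $v=\log\sum e^{v_i}$ with $v_i$ smooth, and $p_i=e^{v_i-v}$, then

$$dd^cv=\sum_ip_i\,dd^cv_i+\sum_{i<j}p_ip_j\sqrt{-1}\,\partial(v_i-v_j)\wedge\bar\partial(v_i-v_j). \tag{7}$$

**Proposition 5.** *Let $S\in\mathcal T$ satisfy $G(S)\le a$, and let $a'>a$. Then there are $B=\kappa+dd^c\psi\in\mathcal T$, an integer $m\geq 1$, and a nonzero coherent ideal $\mathcal I$ with zero set $Z$, such that:*

* *locally $\psi=\frac1m\log\sum|f_l|^2+O(1)$, where the $f_l$ generate $\mathcal I$;*
* *on $X\setminus Z$, the function $\psi$ is smooth and $G(B)\le a'$.*

*Proof.* Write $S=\kappa+dd^c\phi$, and choose $\delta>0$ with $a_1:=(1+\delta)a<a'$. Cover $X$ by finitely many balls $V_i$, each relatively compact in a $\delta$-chart on which $\kappa=dd^c\tau_i$. Choose real functions $\chi_i\in C_c^\infty(V_i)$ with $\sum\chi_i^2=1$.

Put $u_i=\tau_i+\phi$. Let $\mathcal H_i$ be the space of holomorphic functions in $L^2(V_i,e^{-mu_i})$, with Bergman function $K_i(z)=\sup_{\|f\|\le1}|f(z)|^2$. Define

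$$Q_i=K_ie^{-m\tau_i},\qquad \psi=\frac1m\log\sum_i\chi_i^2Q_i,\qquad \mathcal I=\mathcal I(m\phi).$$

By (N), $\psi$ has the stated singularities and is smooth off $Z$. In the rest of the proof, constants $C$ do not depend on $m$.

*Step 1. The form $A_i=\frac1m dd^c\log K_i$ satisfies $G(A_i)\le a_1$ on $V_i\setminus Z$.*

Drop the index $i$ and fix $x\in V\setminus Z$. Translate and rotate the coordinates so that $x=0$ and $A(0)$ is diagonal, with entries $\lambda_1\le\dots\le\lambda_n$. Let $k\in\mathcal H$ be a unit vector orthogonal to the functions that vanish at $0$.

Since $z_jk\perp k$, we have

$$K\ge|k|^2\big(1+|z_j|^2/\|z_jk\|^2\big),$$

with equality at $0$. Comparing the Hessians of the logarithms at $0$ gives $m\lambda_j\ge\|z_jk\|^{-2}$.

For $f\in\mathcal H$ we have $(\bar z_jk,f)=(k,z_jf)=0$. Hence $\bar z_jk$ is the solution of $\bar\partial\xi=k\,d\bar z_j$ of least norm. Apply (L²) with the smooth weight $mu_r$, where $u_r=u*\rho_r\ge u$. By (2) and (3), we get solutions $\xi_{j,r}$ with

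$$\sum_{j\le q}\int_V|\xi_{j,r}|^2e^{-mu_r}\le\frac1m\int_VG^0(dd^cu_r)\,|k|^2e^{-mu_r}\le\frac am.$$

Take weak $L^2$ limits $\xi_j$ along a sequence $r\to0$. Since $u_r$ decreases to $u$, the limits satisfy the same bound for each fixed weight $mu_{r_0}$. By monotone convergence, they satisfy it for $mu$. Therefore

$$G^0(A(0))=\sum_{j\le q}\lambda_j^{-1}\le m\sum_{j\le q}\|\bar z_jk\|^2\le m\sum_{j\le q}\|\xi_j\|^2\le a.$$

The claim follows from (3).

*Step 2. We have $Q_i\le CQ_j$ on $\operatorname{supp}\chi_i\cap\operatorname{supp}\chi_j$.*

Let $x$ lie in this set. In the coordinates of $V_j$, take a ball $W\subset V_i\cap V_j$ of fixed radius centred at $x$. Take a cutoff $\theta\in C_c^\infty(W)$ equal to $1$ on the concentric ball of half the radius, with $|\theta|+|\bar\partial\theta|\le C$. On $W$, write $\tau_j-\tau_i=2\operatorname{Re}g$ with $g$ holomorphic.

Given $f\in\mathcal H_i$ with $\|f\|\le1$, put $\tilde f=fe^{mg}$. Then $|\tilde f|^2e^{-m\tau_j}=|f|^2e^{-m\tau_i}$. The weight $mu_j+n\log|z-x|^2$ has Hessian at least $\omega_0/a$. So (L²) solves $\bar\partial\xi=\tilde f\,\bar\partial\theta$ on $V_j$ with

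$$\int_{V_j}|\xi|^2\,|z-x|^{-2n}e^{-mu_j}\le C.$$

The function $\xi$ is holomorphic near $x$, so this forces $\xi(x)=0$. Thus $\theta\tilde f-\xi\in\mathcal H_j$ has norm at most $C$ and takes the value $\tilde f(x)$ at $x$. Taking the supremum over $f$ proves the claim.

*Step 3. Gluing.*

Fix $x\notin Z$. Omitting the terms with $\chi_i(x)=0$ from the definition of $\psi$ gives a function that touches $\psi$ from below at $x$. For the remaining indices, Step 2 gives, at $x$,

$$p_i:=\frac{\chi_i^2Q_i}{\sum_j\chi_j^2Q_j}\le C\chi_i^2.$$

Also $\chi_i^2\,dd^c\log\chi_i^2\ge-C\omega$. Put $A=\sum p_iA_i$. By Step 1 and convexity, $G(A)\le a_1$, so $A\ge\omega/a_1$. Now (7) gives, at $x$,

$$\kappa+dd^c\psi\ge A-\frac Cm\,\omega\ge\Big(1-\frac{Ca_1}m\Big)A.$$

For large $m$, it follows that $B>0$ and $G(B)\le a'$ off $Z$. Since $\psi\to-\infty$ along $Z$, the function $\psi$ is $\kappa$-psh on $X$. ∎

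**Corollary 6.** *If $S\in\mathcal T$ and $F(S)\le a$, then $a\ge\zeta$.*

*Proof.* Let $a'>a$, and take $B$ from Proposition 5 with $G=F$. By (H), choose $\pi:Y\to X$ making $\mathcal I$ invertible. Then $\pi^*B=\sigma+[D]$, where $D$ is an effective real divisor and $\sigma\ge\pi^*\omega/a'$ is a closed current with locally bounded potentials.

The class $L=\pi^*\alpha-[D]$ of $\sigma$ is nef by (D), and it is big because $\pi^*\beta$ is big. The Bedford–Taylor products of $\sigma$ compute intersection numbers and put no mass on proper analytic sets. Outside such a set, $\sigma$ is smooth and $n\pi^*\omega\wedge\sigma^{n-1}\le a'\sigma^n$. Integrating gives $\zeta\le c_L\le a'$. Let $a'\downarrow a$. ∎

## 5. Uniqueness

**Proposition 7.** *Exactly one $T\in\mathcal T$ satisfies $F(T)\le\zeta$. It satisfies $F(T)=\zeta$ almost everywhere, and $T\ge\omega/\zeta$.*

*Proof.* Existence is Proposition 4(a), and $T\ge T_{\rm ac}\ge\omega/\zeta$. Proposition 4(b) with $G=F$, together with Corollary 6, shows that

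$$S\in\mathcal T,\quad F(S)\le\zeta\quad\Longrightarrow\quad F(S)=\zeta\ \text{ almost everywhere}. \tag{8}$$

Suppose $S_i=\kappa+dd^c\phi_i\in\mathcal T$ satisfy $F(S_i)\le\zeta$ for $i=1,2$. Quasi-psh functions lie in $W^{1,1}(X)$, so $f=\phi_1-\phi_2$ does too. Put

$$S=\kappa+dd^c\log(e^{\phi_1}+e^{\phi_2})\in\mathcal T,\qquad p=\frac{e^f}{1+e^f}.$$

Apply (7) to the mollifications of local potentials of $S_1$ and $S_2$. The resulting positive forms converge weakly to $S$. They also converge almost everywhere, and Fatou's lemma gives

$$S_{\rm ac}\ge p\,(S_1)_{\rm ac}+(1-p)(S_2)_{\rm ac}+p(1-p)\sqrt{-1}\,\partial f\wedge\bar\partial f.$$

The function $F$ is convex, and it strictly decreases when a nonzero semipositive form is added to a positive one. Hence $F(S)\le\zeta$, with strict inequality almost everywhere on $\{df\ne0\}$. By (8), $df=0$ almost everywhere. So $f$ is constant and $S_1=S_2$. ∎

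From now on, $T$ denotes this current.

**Lemma 8.** *Every Kähler current $S\in\alpha$ that solves (1) equals $T$.*

*Proof.* Write $S=dd^cu$ on a small coordinate ball. For $l\in\mathbb N$, put $v=\max(u,-l)$ and $A=(dd^cv)_{\rm ac}$. Mollification, Bedford–Taylor monotone convergence and Fatou's lemma give

$$\omega\wedge(dd^cv)^{n-1}\ge\omega\wedge A^{n-1}.$$

Write $((dd^cv)^n)_{\rm ac}=f\omega_0^n$. For each constant Kähler form $\theta$ with $\theta^n=\omega_0^n$, (M) gives $\frac1n\operatorname{tr}_\theta A\ge f^{1/n}$ almost everywhere. The infimum of the left side over a countable dense set of such $\theta$ is $(\det A)^{1/n}$. Therefore

$$((dd^cv)^n)_{\rm ac}\le A^n.$$

On $\{u>-l\}$ we have $\langle S^p\rangle=(dd^cv)^p$ for every $p$. Taking absolutely continuous parts in (1), we find that almost everywhere on this set

$$A=\langle S\rangle_{\rm ac},\qquad n\,\omega\wedge A^{n-1}\le\zeta A^n.$$

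Since $S$ is a Kähler current, $\varepsilon\omega\le\langle S\rangle\le S$ for some $\varepsilon>0$. So $A>0$ and $F(S)\le F(A)\le\zeta$ almost everywhere on $\{u>-l\}$. Let $l\to\infty$ and apply Proposition 7. ∎

## 6. Regularity

For $s\ge0$, consider the equation

$$\Phi_s(h):=\log\frac{h^n}{\omega^n}-sF(h)=\varphi,\qquad h=\kappa+dd^c\varphi>0. \tag{9}$$

The operator $\Phi_s$ is increasing and concave. At a given point, choose an $\omega$-unitary frame in which $h$ is diagonal, with entries $\lambda_1\le\dots\le\lambda_n$. The linearization of $\Phi_s$ is then

$$\mathcal Lf=\sum_j\ell_jf_{j\bar j},\qquad \ell_j=\lambda_j^{-1}+s\lambda_j^{-2}.$$

Put $w=\operatorname{tr}_\omega h$ and $u=\varphi-\max\varphi$.

### 6.1. Three estimates

These hold for every smooth solution of (9), with constants independent of $s$.

*Order zero.* At a maximum of $\varphi$ we have $h\le\kappa$, and at a minimum $h\ge\kappa$. Hence

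$$|\varphi|\le\max_X|\Phi_s(\kappa)|\le C(1+s). \tag{10}$$

*Order two.* The standard computation [Y, Au, We] gives

$$\mathcal L\log w\ge-C_0\sum_j\ell_j \tag{11}$$

for some $C_0>0$. Here are the details. Let $\nabla$ be the connection of $\omega$, and apply $\Delta=\operatorname{tr}_\omega dd^c$ to (9):

$$\Delta\varphi=\sum_{j,k}\ell_j\nabla_{\bar k}\nabla_kh_{j\bar j}-\sum_{j,k,l}\Big(\frac{\ell_j}{\lambda_l}+\frac s{\lambda_j\lambda_l^2}\Big)|\nabla_kh_{j\bar l}|^2.$$

Since $h$ is closed, commuting derivatives gives $\sum_k\nabla_{\bar k}\nabla_kh_{j\bar j}\le w_{j\bar j}+Cw$, where $C$ depends on the curvature of $\omega$. Closedness and Cauchy–Schwarz also give

$$|w_j|^2=\Big|\sum_l\nabla_lh_{j\bar l}\Big|^2\le w\sum_l\frac{|\nabla_lh_{j\bar l}|^2}{\lambda_l}.$$

Thus $\Delta\varphi\le w\big(\mathcal L\log w+C\sum\ell_j\big)$. Finally, $\Delta\varphi\ge-\operatorname{tr}_\omega\kappa$ and $w\sum\ell_j\ge1$. This proves (11).

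*Higher order.* Suppose that $|u|\le C$ and $C^{-1}\omega\le h\le C\omega$ on an open set. Then $\Delta u$ is bounded there. With (10), this gives an interior $C^1$ bound for $\varphi/(1+s)$. The operator $\Phi_s/(1+s)$ is a convex combination of $\log\det$ and $-F$. On this range of $h$ it is therefore concave and uniformly elliptic, uniformly in $s$. So (EK) and the Schauder estimates give interior bounds for all derivatives of $u$.

### 6.2. The path and its weak limit

Passing to the limit in (9) is in the spirit of Berman's zero-temperature limit [Be].

**Lemma 9.** *For every $s\ge0$, equation (9) has a smooth solution $\varphi_s$.*

*Proof.* For $s=0$ this is (Y). The set of parameters with a solution is open, because $\mathcal L-1$ is invertible. To show that it is closed, let $s$ range over a bounded interval. Then $\varphi$ is bounded by (10).

Choose $N$ with $N\kappa\ge(C_0+1)\omega$. At a maximum of $\log w-N\varphi$, (11) gives $\sum\ell_j\le N\sum\ell_j\lambda_j$. Writing $F=F(h)$ and using $\sum\lambda_j^{-2}\ge F^2/n$, we get

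$$\frac Fn\,(n+sF)\le\sum_j\ell_j\le N(n+sF).$$

So $F\le nN$ at this point. This bounds each $\lambda_j$ from below there, and $\prod\lambda_j=e^{\varphi+sF}$ from above. Hence $w$ is bounded at this point, and therefore everywhere.

Since $\prod\lambda_j\ge e^\varphi$, we obtain $C^{-1}\omega\le h\le C\omega$. The higher-order estimates now give closedness. ∎

Write $h_s,u_s,w_s$ for the associated objects, and put $a_s=-s^{-1}\max\varphi_s$. Equation (9) becomes

$$sF(h_s)=sa_s+\sum_j\log\lambda_j-u_s.$$

Since $-1/\lambda\le\log\lambda\le\lambda$ and $u_s\le0$, we have everywhere on $X$

$$\frac s{s+1}\,a_s\le F(h_s)\le a_s+\frac{w_s-u_s}s. \tag{12}$$

Moreover,

$$\int_X(w_s+|u_s|)\,dV\le C. \tag{13}$$

Indeed, $\int w_s\,dV$ is cohomological, and $u_s$ is $\kappa$-psh with maximum zero.

**Lemma 10.** *As $s\to\infty$, we have $a_s\to\zeta$ and $h_s\to T$ weakly.*

*Proof.* Let $a'>\zeta$. Apply Proposition 5 to $T$ with $G=F$, obtaining $B=\kappa+dd^c\psi$. The function $\varphi_s-\psi$ attains its minimum away from the poles of $\psi$. At that point $h_s\ge B$, so $F(h_s)\le a'$. By (12), $a_s\le(1+1/s)a'$. Hence $\limsup a_s\le\zeta$.

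By (10), $a_s$ is bounded for $s\ge1$. Take any sequence $s\to\infty$ along which $a_s\to a$ and $h_s\to S\in\mathcal T$. By (12), (13) and Lemma 1, $\int F(S)\mu\le a$ for every $\mu\in\mathcal M$. So $F(S)\le a\le\zeta$. Proposition 7 gives $S=T$ and $a=\zeta$. ∎

### 6.3. Estimates outside an analytic set

Almost everywhere, $P(T)<F(T)=\zeta$. Apply Proposition 4(b) and then Proposition 5, both with $G=P$. We obtain a proper analytic set $Z$, a number $\eta>0$, and $B=\kappa+dd^c\psi\in\mathcal T$, such that $\psi$ is smooth off $Z$, tends to $-\infty$ along $Z$, and

$$P(B)\le\zeta-2\eta\quad\text{on }X\setminus Z.$$

Subtracting a constant, assume $\psi\le0$.

The next proof uses the Song–Weinkove estimate [SW] with a singular barrier, as in Tsuji [Ts]. The idea of deducing a zero-order bound from an exponential second-order bound appears in [We].

**Lemma 11.** *There are $N,C>0$ such that, for all large $s$,*

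$$\psi-C\le u_s\le0,\qquad w_s\le Ce^{-N\psi}\qquad\text{on }X\setminus Z.$$

*Proof.* Choose $\delta\in(0,1)$ with $P((1-\delta)B)\le\zeta-\eta$, and put $N=C_0\zeta/\delta$. Since $B\ge\omega/\zeta$, we have $C_0\omega\le N\delta B$. Define

$$M_s=\max_X(\psi-u_s),\qquad v=u_s-\psi+M_s.$$

Then $\min v=0$, and $v\to+\infty$ along $Z$.

*Second order.* The function $\log w_s-Nv$ attains its maximum off $Z$. At that point put $b_j=(1-\delta)B_{j\bar j}>0$. By (11),

$$0\ge\frac1N\,\mathcal L(\log w_s-Nv)\ge\sum_j\ell_j(b_j-\lambda_j)\ge-n+s\sum_j\Big(\frac{b_j}{\lambda_j^2}-\frac1{\lambda_j}\Big).$$

For $j<n$, use $b_j/\lambda_j^2\ge2/\lambda_j-1/b_j$. For $j=n$, discard $b_n/\lambda_n^2$. By (2), $\sum_{j<n}1/b_j\le\zeta-\eta$. Hence

$$\frac ns\ge F(h_s)-\frac2{\lambda_n}-(\zeta-\eta).$$

By (12) and Lemma 10, $F(h_s)-n/s\ge\zeta-\eta/2$ for large $s$. So $\lambda_n\le4/\eta$ at the maximum point. Since $v\ge0$, we conclude that

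$$w_s\le C_1e^{Nv}\quad\text{on }X\setminus Z,\qquad C_1=4n/\eta. \tag{14}$$

*Order zero.* It remains to bound $M_s$ from above. Put $g=e^{-Nv}$, extended by zero on $Z$. This function is continuous, with $0\le g\le1$ and $\max g=1$. Off $Z$, (14) gives

$$dd^cg\ge-Ng\,dd^cv\ge-Ng\,h_s\ge-NC_1\,\omega.$$

The bound $dd^cg\ge-NC_1\omega$ extends across $Z$, because proper analytic sets are removable for continuous quasi-psh functions. Apply the sub-mean value inequality on a small coordinate ball of fixed radius, centred at a maximum point of $g$. It gives $\int g\,dV\ge c_0>0$, with $c_0$ independent of $s$.

Suppose $M_s>0$. Since $\psi\le0$, we have $v\ge M_s/2$ on $\{u_s\ge-M_s/2\}$. By (13), the complement of this set has measure at most $C/M_s$. Therefore

$$c_0\le e^{-NM_s/2}+C/M_s.$$

This bounds $M_s$ from above. Thus $u_s\ge\psi-C$ and $v\le C-\psi$, and (14) finishes the proof. ∎

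### 6.4. Proof of the Theorem

By Lemma 11, $u_s$ and $w_s$ are bounded on compact subsets of $X\setminus Z$, uniformly for large $s$. By (12), so is $F(h_s)$. Hence $h_s$ is uniformly equivalent to $\omega$ on such sets, and the higher-order estimates of §6.1 apply.

Since $h_s\to T$ weakly, the convergence holds in $C^\infty_{\rm loc}(X\setminus Z)$. So $T$ is smooth on $X\setminus Z$. By Proposition 7, $T\ge\omega/\zeta$ on $X$, and $\operatorname{tr}_T\omega=\zeta$ on $X\setminus Z$.

Thus $n\,\omega\wedge T^{n-1}=\zeta T^n$ on $X\setminus Z$. Non-pluripolar products agree with ordinary products there and put no mass on $Z$, so $T$ solves (1). Uniqueness is Lemma 8, and $\zeta>0$ is Proposition 4(a). ∎

## References

[Au] T. Aubin, *Équations du type Monge–Ampère sur les variétés kählériennes compactes*, Bull. Sci. Math. 102 (1978).

[BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982).

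[Be] R. Berman, *From Monge–Ampère equations to envelopes and geodesic rays in the zero temperature limit*, Math. Z. 291 (2019).

[BM] E. Bierstone, P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997).

[BEGZ] S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Monge–Ampère equations in big cohomology classes*, Acta Math. 205 (2010).

[Ch] G. Chen, *The J-equation and the supercritical deformed Hermitian–Yang–Mills equation*, Invent. Math. 225 (2021).

[Chi] I. Chiose, *The Kähler rank of compact complex manifolds*, J. Geom. Anal. 26 (2016).

[DMS] V. Datar, R. Mete, J. Song, *Minimal slopes and bubbling for complex Hessian equations*, Adv. Math. (2026).

[D1] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).

[D2] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.

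[DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).

[DPS] J.-P. Demailly, T. Peternell, M. Schneider, *Pseudo-effective line bundles on compact Kähler manifolds*, Internat. J. Math. 12 (2001).

[Di] S. Dinew, *An inequality for mixed Monge–Ampère measures*, Math. Z. 262 (2009).

[Fan] K. Fan, *Minimax theorems*, Proc. Nat. Acad. Sci. USA 39 (1953).

[FM] H. Fang, B. Ma, *The J-null locus and local regularity of weak solutions of the semistable J-equation*, arXiv:2609.26340.

[FLZZ] J. Fu, X. Li, D. Zhang, Z. Zhang, *On semistable Hessian type equations*, arXiv:2611.41861.

[Fu] X. Fu, *On the Datar–Mete–Song minimal slope conjecture*, arXiv:2608.01198.

[Hi] H. Hironaka, *Flattening theorem in complex-analytic geometry*, Amer. J. Math. 97 (1975).

[Hö] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965).

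[Liu] J. Liu, *The J-equation at the birational minimal slope*, arXiv:2609.28411.

[Mu] R. Murakami, *Weak solutions of the generalized Monge–Ampère equation and the supercritical deformed Hermitian–Yang–Mills equation: boundary cases*, arXiv:2605.29258.

[Po] D. Popovici, *Sufficient bigness criterion for differences of two nef classes*, Math. Ann. 364 (2016).

[So] J. Song, *Nakai–Moishezon criterions for complex Hessian equations*, arXiv:2012.07956.

[SW] J. Song, B. Weinkove, *On the convergence and singularities of the J-flow with applications to the Mabuchi energy*, Comm. Pure Appl. Math. 61 (2008).

[TWWY] V. Tosatti, Y. Wang, B. Weinkove, X. Yang, *$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry*, Calc. Var. Partial Differential Equations 54 (2015).

[Ts] H. Tsuji, *Existence and degeneration of Kähler–Einstein metrics on minimal algebraic varieties of general type*, Math. Ann. 281 (1988).

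[We] B. Weinkove, *Convergence of the J-flow on Kähler surfaces*, Comm. Anal. Geom. 12 (2004).

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
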